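\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Haagerup Diagonals by Linear Algebra]
{Diagonals in the Haagerup Tensor Product: a Proof by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paulsen and Smith proved that a unital algebra $A$ of Hilbert space operators
with a diagonal in $A\otimes_h A$ is isomorphic to a finite dimensional
$C^*$-algebra. We obtain finite dimensionality directly from the definition of
the Haagerup norm, using finite sums and one orthogonal projection in
$\mathbb{C}^r$. The argument also shows that if
$\sum_{i=1}^n a_i\otimes b_i$ is at distance less than $1/4$ from a diagonal,
then the $n^2$ products $a_ib_j$ span $A$.
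\end{abstract}

\maketitle

\section{Introduction.}

For a unital complex algebra $A$, the space $A\otimes A$ is a bimodule under
$x(a\otimes b)y=xa\otimes by$, and multiplication gives a bimodule map
$m(a\otimes b)=ab$. A tensor $u$ is called a {\em diagonal} if
\begin{equation}\label{diag}
m(u)=1\qquad\text{and}\qquad xu=ux\quad (x\in A).
\end{equation}
The matrix algebra $\mathbb{M}_n$ has the diagonal
$\sum_{i=1}^n E_{i1}\otimes E_{1i}$, and adding such tensors produces a
diagonal for any finite direct sum of matrix algebras. When $A$ is normed, one
may look for solutions of (\ref{diag}) in a completion of $A\otimes A$. For a
Banach algebra and the projective completion, a solution exists precisely when
all bounded derivations of $A$ into Banach bimodules are inner. The question is
whether completing creates any new examples.

For $C^*$-algebras it does not. This is due to Helemskii \cite{He} and
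Selivanov \cite{Se} for the projective norm, and to Paulsen \cite{Pa} for the
smaller Haagerup norm. Paulsen and Smith \cite{PS} removed the assumption of
self-adjointness. Their proof draws on the structure theory of the completed
Haagerup tensor product: expansions in norm convergent series, the possibility
of making the coefficients strongly independent, the description of strong
independence by density in $\ell^2$, and slice maps. Two successive truncations
of the series then lead to a finite dimensional subspace which approximates $A$.

Ozawa \cite{Oz} later gave another proof for diagonals in the projective tensor
product, and extended that case to algebras acting on $L_p$ and other Banach
spaces. On Hilbert space his argument combines the ideal of compact
multipliers, the approximation property, a splitting lemma for ideals, and the
Bernard--Cole theorem that quotients of operator algebras are operator
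algebras.

Our aim is to prove the full theorem of \cite{PS}, for the Haagerup norm, with
none of these tools. We replace the diagonal at the outset by a nearby finite
tensor $v=\sum a_i\otimes b_i$, so that $xv\approx vx$ for $\|x\|\le 1$. If $Q$
is a linear projection onto the span of the $a_i$, then the map
$a\otimes b\mapsto Q(a)b$ sends $xv$ into the span of the $a_ib_j$, and sends
$vx$ to $m(v)x\approx x$. The apparent obstacle is that $Q$ may have large
norm. However, $Q$ is allowed to depend on $x$, and it only has to behave well
on the single tensor $xv-vx$. This can be arranged by linear algebra.

Several ingredients have precedents. Approximating $A$ by a span of products of
coefficients, and concluding by Riesz's lemma, is the plan of \cite{PS}.
Applying a finite rank map to one leg of a diagonal is the usual way to exploit
the approximation property; see \cite{Oz}, where the resulting theorem is
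credited to Taylor. Inserting a scalar projection between a row and a column is
familiar from the proof that the Haagerup norm is injective
\cite[Section 9.2]{ER}, and an infinite version of this device underlies strong
independence \cite{Sm}. What we add is the choice of a separate projection for
each $x$, which makes any control of its norm unnecessary.

\section{Main Results}

As in \cite{PS}, an {\em algebra of operators} is a subalgebra $A$ of $B(H)$
containing the identity, where $H$ is a Hilbert space. It need not be closed or
self-adjoint. We view a row $c=(c_1,\dots,c_r)$ over $A$ as an operator
$H^r\to H$, and a column $d=(d_1,\dots,d_r)^t$ as an operator $H\to H^r$, so
that $\|c\|^2=\|\sum c_kc_k^*\|$ and $\|d\|^2=\|\sum d_k^*d_k\|$. The
{\em Haagerup norm} on $A\otimes A$ is
\[
\|w\|_h=\inf\Big\{\|c\|\,\|d\| :\ w=\sum_{k=1}^r c_k\otimes d_k,\ r\ge 1\Big\},
\]
and $A\otimes_h A$ denotes the completion. If $c,d$ represent $w$, then
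$m(w)=cd$, and $xc,dy$ represent $xwy$. Hence
\begin{equation}\label{basic}
\|m(w)\|\le\|w\|_h,\qquad \|xwy\|_h\le\|x\|\,\|w\|_h\,\|y\|.
\end{equation}
Thus the module actions and $m$ extend to $A\otimes_h A$, the latter with
values in $B(H)$, and (\ref{diag}) makes sense there.

\begin{theorem}\label{main}
An algebra of operators $A$ with a diagonal $u\in A\otimes_h A$ has finite
dimension. More precisely, if $v=\sum_{i=1}^n a_i\otimes b_i\in A\otimes A$
satisfies $\|u-v\|_h<1/4$, then $A$ is equal to
\[
B=\operatorname{span}\{a_ib_j:\ 1\le i,j\le n\}.
\]
\end{theorem}

\begin{proof}
Such a $v$ exists because $A\otimes A$ is dense in its completion. Put
$E=\operatorname{span}\{a_1,\dots,a_n\}$, and fix $x\in A$ with $\|x\|\le1$.
Since $xv-vx=x(v-u)-(v-u)x$ has Haagerup norm less than $1/2$, we can write
\begin{equation}\label{comm}
\sum_{i=1}^n xa_i\otimes b_i-\sum_{i=1}^n a_i\otimes b_ix
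=\sum_{k=1}^r c_k\otimes d_k,\qquad \|c\|\,\|d\|<1/2.
\end{equation}

For $\lambda\in\mathbb{C}^r$ write $c\lambda=\sum\lambda_kc_k$, and let
$P\in\mathbb{M}_r$ be the orthogonal projection onto
$K=\{\lambda\in\mathbb{C}^r: c\lambda\in E\}$. By the definition of $K$, the
subspaces $E$ and $cK^\perp$ of $A$ meet only in $0$. So there is a linear map
$Q:A\to E$ which is the identity on $E$ and zero on $cK^\perp$. It satisfies
$Q(c\lambda)=cP\lambda$ for all $\lambda$, that is,
$(Q(c_1),\dots,Q(c_r))=cP$. Applying $a\otimes b\mapsto Q(a)b$ to the algebraic
identity (\ref{comm}) gives
\begin{equation}\label{key}
\sum_{i=1}^n Q(xa_i)\,b_i-m(v)x=cPd.
\end{equation}

The sum on the left belongs to $B$. Also $\|cPd\|\le\|c\|\,\|d\|<1/2$, and
$\|x-m(v)x\|=\|m(u-v)x\|<1/4$. Therefore every $x$ in the unit ball of $A$ is
within $3/4$ of $B$. As $B$ is finite dimensional, it is closed, and Riesz's
lemma gives $A=B$.
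\end{proof}

To identify $A$, we use the classical averaging argument of Maschke, in the
form recalled in \cite{Oz}, together with Wedderburn's theorem
\cite[\S\S2--3]{La}: a finite dimensional unital complex algebra in which every
left ideal has a complementary left ideal is isomorphic to a finite direct sum
of matrix algebras.

\begin{theorem}\label{alg}
Every finite dimensional unital complex algebra $A$ with a diagonal
$u=\sum a_i\otimes b_i\in A\otimes A$ is isomorphic to some
$\mathbb{M}_{n_1}\oplus\dots\oplus\mathbb{M}_{n_k}$.
\end{theorem}

\begin{proof}
Given a left ideal $L$, take a linear projection $R$ of $A$ onto $L$, and put
$S(y)=\sum a_iR(b_iy)$. Then $S$ maps $A$ into $L$, and it fixes each element
of $L$ because $m(u)=1$. Applying $a\otimes b\mapsto aR(by)$ to $xu=ux$ gives
$xS(y)=S(xy)$. Thus $\ker S$ is a left ideal complementary to $L$, and
Wedderburn's theorem applies.
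\end{proof}

The consequences drawn in \cite{PS} now follow in the same way as there.

\begin{corollary}\label{three}
Suppose that an algebra of operators $A$ has a diagonal in the completion of
$A\otimes A$ for the Haagerup norm, the projective norm, or the operator space
projective norm. Then $A$ is isomorphic to a finite direct sum of matrix
algebras, that is, to a finite dimensional $C^*$-algebra.
\end{corollary}

\begin{proof}
The last two norms dominate the first \cite[Chapters 7 and 9]{ER}. The
resulting contractions into $A\otimes_h A$ respect $m$ and the module actions,
by continuity, so they carry diagonals to diagonals. By Theorem \ref{main}, $A$
is finite dimensional. Hence $A\otimes_h A=A\otimes A$, and Theorem \ref{alg}
finishes the proof.
\end{proof}

For a Banach algebra $A$ and a Banach $A$-bimodule $X$, the condition
$H^1(A,X)=0$ means that each bounded derivation $\delta:A\to X$ has the form
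$\delta(a)=az-za$ for some $z\in X$.

\begin{corollary}
Suppose that $\pi$ is a bounded injective homomorphism of a Banach algebra $A$
onto an algebra of operators. Then $H^1(A,X)$ vanishes for all Banach
$A$-bimodules $X$ exactly when $A$ is isomorphic to a finite direct sum of
matrix algebras.
\end{corollary}

\begin{proof}
The algebra $A$ is unital because $\pi(A)$ is. Assume that the cohomology
vanishes, and let $X$ be the kernel of $m$ in the projective tensor product of
$A$ with itself. The derivation $a\mapsto a\otimes1-1\otimes a$ is implemented
by some $z\in X$, and then $1\otimes1-z$ is a diagonal. Its image under
$\pi\otimes\pi$ is a diagonal in $\pi(A)\otimes_h\pi(A)$, so Corollary
\ref{three} applies to $\pi(A)\cong A$.

Conversely, a finite direct sum of matrix algebras has a diagonal
$u=\sum a_i\otimes b_i$ in $A\otimes A$. Given a derivation $\delta$, put
$z=\sum a_i\delta(b_i)$ and $t=\delta(1)\cdot1$. (The term $t$ is needed only
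for non-unital bimodules.) From $au=ua$ we get
$az=\sum a_i\delta(b_ia)=za+1\cdot\delta(a)$. The derivation identity gives
$at=0$ and $ta=\delta(a)-1\cdot\delta(a)$. Hence $z-t$ implements $\delta$.
\end{proof}

\begin{remark}
Theorem \ref{main} yields the explicit bound $\dim A\le n^2$, where $n$ is the
number of terms in any finite tensor at distance less than $1/4$ from a
diagonal. The diagonal $\sum_{i=1}^n E_{i1}\otimes E_{1i}$ of $\mathbb{M}_n$
shows that this bound is attained for every $n$.
\end{remark}

\begin{thebibliography}{ER}

\bibitem[ER]{ER} E. G. Effros and Z.-J. Ruan, {\em Operator Spaces}, London
Math. Soc. Monographs (N.S.) 23, Oxford University Press, 2000.

\bibitem[He]{He} A. Ya. Helemskii, {\em The Homology of Banach and Topological
Algebras}, Kluwer, Dordrecht, 1989.

\bibitem[La]{La} T. Y. Lam, {\em A First Course in Noncommutative Rings},
Graduate Texts in Mathematics 131, Springer, New York, 1991.

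\bibitem[Oz]{Oz} N. Ozawa, {\em A remark on contractible Banach algebras},
arXiv:1110.6216 (2011).

\bibitem[Pa]{Pa} V. I. Paulsen, {\em Relative Yoneda cohomology for operator
spaces}, J. Funct. Anal. {\bf 157} (1998), 358--393.

\bibitem[PS]{PS} V. I. Paulsen and R. R. Smith, {\em Diagonals in tensor
products of operator algebras}, Proc. Edinburgh Math. Soc. {\bf 45} (2002),
647--652; arXiv:math/0107077.

\bibitem[Se]{Se} Yu. V. Selivanov, {\em Banach algebras of small global
dimension zero}, Uspekhi Mat. Nauk {\bf 31} (1976), 227--228.

\bibitem[Sm]{Sm} R. R. Smith, {\em Completely bounded module maps and the
Haagerup tensor product}, J. Funct. Anal. {\bf 102} (1991), 156--175.

\end{thebibliography}

\end{document}
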